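\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\pl}{_{(p)}}
\newcommand{\Afr}{A_{\mathrm{fr}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{A short proof that Frobenius reciprocity implies saturation}
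\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ragnarsson and Stancu proved that a bifree element of the $p$-local double Burnside ring of a finite $p$-group, with augmentation prime to $p$, is right characteristic for a saturated fusion system exactly when it satisfies Frobenius reciprocity. We give a short, self-contained proof, in which one fixed-point congruence yields first the fusion system and then both saturation axioms. We deduce the bijection between saturated fusion systems and symmetric idempotents of augmentation $1$ satisfying Frobenius reciprocity, and show by example that symmetry cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

A fusion system on a finite $p$-group $S$ is a collection of monomorphisms between subgroups of $S$ that behave like conjugations in a larger group. It is saturated if it satisfies two axioms, due in their usual form to Broto--Levi--Oliver \cite{BLO}, which hold when $S$ is a Sylow subgroup of that larger group. In general no such group exists, but Linckelmann--Webb proposed a substitute for it. This is a \emph{characteristic element}: a virtual $(S,S)$-biset which is built from the morphisms of the fusion system, is stable under them, and has augmentation prime to $p$. If stability is required on the right only, one speaks of a \emph{right characteristic element}. Broto--Levi--Oliver constructed characteristic elements for saturated fusion systems, and Puig, and independently Ragnarsson--Stancu, proved the converse.

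\begin{mthm}[\cite{BLO,Puig,RS}]\label{A}
Every saturated fusion system has a characteristic element, and every fusion system with a left or right characteristic element is saturated.
\end{mthm}

Ragnarsson--Stancu discovered that right characteristic elements can be recognized without knowing the fusion system. An element $X$ of the $p$-local double Burnside ring $A(S,S)\pl$ satisfies \emph{Frobenius reciprocity} if
\[ (X\times X)_\Delta=(X\times 1)_\Delta\circ X , \]
where the subscript means that the right action is restricted to the diagonal of $S\times S$. For a monomorphism $\varphi\colon P\to S$, write $\Phi_\varphi(X)$ for the number of fixed points of the graph of $\varphi$ on $X$. The following is the central theorem of \cite{RS}, and our purpose is to give it a simpler proof.

\begin{mthm}[\cite{RS}]\label{B}
Let $S$ be a finite $p$-group, and let $X\in A(S,S)\pl$ be bifree, with augmentation prime to $p$. Then $X$ satisfies Frobenius reciprocity if and only if it is a right characteristic element for a saturated fusion system on $S$. This fusion system is unique. It consists of the monomorphisms $\varphi$ with $\Phi_\varphi(X)\neq0$, and it is the right stabilizer of $X$.
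\end{mthm}

The difficulty is to show that the monomorphisms with $\Phi_\varphi(X)\ne0$ are closed under restriction, since fixed points of a virtual biset can cancel. The only earlier proof known to us is that of Ragnarsson--Stancu, who settle this point last. They introduce pre-fusion systems and a local form of saturation for them, and verify the local axioms using the fixed-point formula for transitive bisets. A further congruence then handles restrictions with fully centralized image. Finally a downward induction over subgroups, which uses both local axioms, reduces the general case to that one \cite[6.1--6.3, 7.7--7.11]{RS}.\footnote{Numbered references to \cite{RS} are to the preprint dated October 30, 2009.}

We avoid this by counting fixed points for \emph{all} morphisms out of a subgroup together. The normalized count for a single conjugacy class of morphisms is prime to $p$ only when the image is fully centralized. The total count is always prime to $p$, because it is congruent to the augmentation. Closure under restriction follows from one line of congruences (Proposition \ref{prop:res}), before anything is known about saturation. Local saturation, the case distinction and the downward induction are then unnecessary. The same congruence (Lemma \ref{lem:cong}) also gives the two saturation axioms.

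Ragnarsson \cite{Rag} showed that a saturated fusion system $\F$ has exactly one idempotent characteristic element. Its fixed points were computed by Boltje--Danz \cite{BD} and Reeh \cite{Reeh}. We recover these results along with the idempotent form of Theorem~\ref{B}.

\begin{mthm}[cf.\ \cite{Rag,RS,BD,Reeh}]\label{C}
A saturated fusion system $\F$ on a finite $p$-group $S$ has a unique idempotent characteristic element $\omega_\F$, and
\[ \Phi_\varphi(\omega_\F)=\frac{|S|}{|\Hom_\F(P,S)|}\qquad\text{for }\varphi\in\Hom_\F(P,S). \]
The map $\F\mapsto\omega_\F$ is a bijection from saturated fusion systems on $S$ to symmetric, bifree idempotents in $A(S,S)\pl$ of augmentation $1$ that satisfy Frobenius reciprocity. Its inverse takes an idempotent to its stabilizer.
\end{mthm}

In the preprint of \cite{RS} the bijection is stated without the word ``symmetric'' (Corollary 7.13 and the third theorem of the introduction). In that form it is false: Example \ref{ex} gives infinitely many such idempotents on the Klein four group. Without symmetry, it remains true that each idempotent is conjugate to some $\omega_\F$ (Remark \ref{rmk}). We recall the journal version as including the symmetry condition, although we have not checked its wording, and we claim no priority for the correction.

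Our proofs use only the Sylow theorems and elementary facts about finite group actions, but several of their ingredients come from earlier work. The translation into fixed points in Section \ref{sec:bisets}, Lemma \ref{lem:groupoid}, and the count giving the Sylow axiom follow \cite{RS}. Lemma \ref{lem:cong} is a common generalization of \cite[Lemmas 6.1 and 7.10]{RS}, the first of which is adapted from \cite[Proposition 1.16]{BCGLO}. Transporting extensions along a morphism appears, for a single conjugacy class, in \cite[Lemma 7.11]{RS}. What is new is to transport the whole set of morphisms, and the shorter route that this opens. Proposition \ref{prop:exist} is the construction of \cite[Section 5]{BLO}, included for completeness.

\subsection*{Outline}
Sections \ref{sec:fusion} and \ref{sec:bisets} give the definitions and express them in terms of fixed points. Section \ref{sec:main} proves Theorem \ref{B}. Section \ref{sec:idem} proves Theorems \ref{A} and \ref{C}, and discusses the symmetry condition.

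\section{Fusion systems}\label{sec:fusion}

Throughout, $S$ is a finite $p$-group. For $P\le S$, let $\Inj(P,S)$ be the set of monomorphisms $P\to S$, and let $\iota_P$ be the inclusion. We identify $\varphi\in\Inj(P,S)$ with the isomorphism onto its image, so that $\varphi^{-1}\in\Inj(\varphi(P),S)$. We write $c_s$ for the map $a\mapsto sas^{-1}$ on any subgroup, and $\Aut_S(P)\cong N_S(P)/C_S(P)$ for the group of automorphisms of $P$ of this form.

\begin{defn}
A \emph{fusion system} $\F$ on $S$ is a collection of sets $\Hom_\F(P,S)\subseteq\Inj(P,S)$, one for each $P\le S$, which contains all the maps $c_s$ with $s\in S$ and is closed under inverses, composition and restriction.
\end{defn}

We write $\varphi\in\F$ if $\varphi$ lies in one of these sets. The images of the maps in $\Hom_\F(P,S)$ are the \emph{$\F$-conjugates} of $P$, and the maps with image $P$ form the group $\Aut_\F(P)$. The subgroup $P$ is \emph{fully normalized} if $|N_S(P)|$ is maximal among its $\F$-conjugates, and \emph{fully centralized} if $|C_S(P)|$ is. For $\varphi\in\Inj(P,S)$, put
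\[ N_\varphi=\{n\in N_S(P)\mid \varphi c_n\varphi^{-1}\in\Aut_S(\varphi(P))\}. \]

\begin{defn}[\cite{BLO}]
A fusion system $\F$ is \emph{saturated} if the following hold.
\begin{enumerate}
\item[I] Each fully normalized subgroup $Q$ is fully centralized, and $\Aut_S(Q)$ has index prime to $p$ in $\Aut_\F(Q)$.
\item[II] Each $\varphi\in\F$ with fully centralized image extends to an element of $\Hom_\F(N_\varphi,S)$.
\end{enumerate}
\end{defn}

\section{Bisets and fixed points}\label{sec:bisets}

In this section we restate each condition in Theorem \ref{B} as a condition on numbers of fixed points. All sets are finite. Units, divisibility and congruences are understood in $\Zl$.

\subsection{The Burnside ring}
For a finite group $G$, the $p$-local Burnside ring $A(G)\pl$ is the free $\Zl$-module on the isomorphism classes of orbits $G/K$. Counting $K$-fixed points defines a linear map $\Phi_K\colon A(G)\pl\to\Zl$, which depends only on the conjugacy class of $K$. The following is classical.

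\begin{lem}\label{lem:marks}
Let $Z\in A(G)\pl$.
\begin{enumerate}
\item[(a)] Let $\Hh$ be a set of subgroups of $G$ closed under conjugation and taking subgroups. Then $Z$ is a combination of orbits $G/K$ with $K\in\Hh$ if and only if $\Phi_K(Z)=0$ for all $K\notin\Hh$. In particular, taking $\Hh$ empty, the numbers $\Phi_K(Z)$ determine $Z$.
\item[(b)] If $\Phi_L(Z)=0$ whenever $|L|>|K|$, then $|N_G(K):K|$ divides $\Phi_K(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Phi_K(G/L)=0$ unless $K$ is conjugate to a subgroup of $L$, and $\Phi_K(G/K)=|N_G(K):K|$. This gives the ``only if'' part of (a). If $Z$ involves an orbit $G/K$ with $K\notin\Hh$, choose one with $|K|$ maximal. No other orbit in $Z$ has $K$-fixed points, so $\Phi_K(Z)\neq0$. In (b), part (a) shows that $Z$ involves only orbits $G/L$ with $|L|\le|K|$, and among these only $G/K$ has $K$-fixed points.
\end{proof}

\subsection{The double Burnside ring}
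A set with commuting left $H$- and right $G$-actions is regarded as an $(H\times G)$-set by $(h,g)x=hxg^{-1}$. The bisets with free left action span the submodule $A(G,H)\pl$ of $A(H\times G)\pl$. The product $X\circ Y=X\times_SY$ makes $A(S,S)\pl$ a ring with identity $1=S$, and the \emph{augmentation} is the linear map given on bisets by $\eps(X)=|X|/|S|$.

A biset is \emph{bifree} if both actions are free. Let $\Afr(S,S)\pl$ be the subring spanned by the bifree bisets, and call its elements bifree as well. The point stabilizers of a bifree biset are graphs
\[ \Delta(\varphi)=\{(\varphi(a),a)\mid a\in P\},\qquad \varphi\in\Inj(P,S). \]
We write $[P,\varphi]$ for the orbit $(S\times S)/\Delta(\varphi)$ and $\Phi_\varphi$ for $\Phi_{\Delta(\varphi)}$. On a biset $X$, the map $\Phi_\varphi$ counts the set
\[ X^\varphi=\{x\in X\mid xa=\varphi(a)x\text{ for all }a\in P\}. \]
By Lemma \ref{lem:marks}, a bifree element is determined by the numbers $\Phi_\varphi(X)$. Conjugation invariance reads $\Phi_{c_s\varphi c_t}=\Phi_\varphi$ for $s,t\in S$.

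Interchanging the factors of $S\times S$ takes a bifree element $X$ to its \emph{opposite} $X\op$. It has the same augmentation, and $\Phi_\varphi(X\op)=\Phi_{\varphi^{-1}}(X)$. We call $X$ \emph{symmetric} if $X\op=X$.

\subsection{Characteristic elements}
Let $X$ be bifree. For $\varphi\in\Inj(P,S)$, let $\varphi^*X\in A(P,S)\pl$ be the result of restricting the right action along $\varphi$. The \emph{right stabilizer} of $X$ consists of all $\varphi$ with $\varphi^*X=\iota_P^*X$. The \emph{stabilizer} is the intersection of the right stabilizers of $X$ and $X\op$.

\begin{defn}
Let $\F$ be a fusion system on $S$. An element $X$ is \emph{$\F$-generated} if it is a combination of orbits $[P,\varphi]$ with $\varphi\in\F$; it is then bifree. It is \emph{right $\F$-stable} if its right stabilizer contains $\F$. It is \emph{right characteristic} for $\F$ if it has both properties and $\eps(X)$ is a unit. The left-handed notions are obtained by applying these to $X\op$, and \emph{characteristic} means left and right characteristic.
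\end{defn}

\begin{lem}\label{lem:char}
Let $\F$ be a fusion system on $S$, and let $X$ be bifree.
\begin{enumerate}
\item[(a)] $X$ is $\F$-generated if and only if $\Phi_\varphi(X)=0$ for all monomorphisms $\varphi\notin\F$.
\item[(b)] $X$ is right $\F$-stable if and only if $\Phi_{\psi\varphi^{-1}}(X)=\Phi_\psi(X)$ for all $P\le S$, $\varphi\in\Hom_\F(P,S)$ and $\psi\in\Inj(P,S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Lemma \ref{lem:marks}(a) for the set of graphs of morphisms in $\F$. For $\varphi\in\Inj(Q,S)$, $P\le Q$ and $\psi\in\Inj(P,S)$, the definition of $\varphi^*$ gives
\begin{equation}\label{eq:restrict}
\Phi_\psi(\varphi^*X)=\Phi_{\psi(\varphi|_P)^{-1}}(X).
\end{equation}
These numbers determine $\varphi^*X$, and $\F$ is closed under restriction, so (b) follows.
\end{proof}

\subsection{Frobenius reciprocity}
For bifree bisets $X$ and $Y$, the bisets $(X\times Y)_\Delta$ and $(X\times1)_\Delta\circ Y$ can both be realized on the set $X\times Y$. The actions of $S\times S$ on the left and $S$ on the right are, respectively,
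\begin{equation}\label{eq:models}
(s,t)(x,y)a=(sxa,\,tya)\qquad\text{and}\qquad (s,t)(x,y)a=(sxt^{-1},\,tya).
\end{equation}
The first is the definition. For the second, use the bijection $(X\times S)\times_SY\to X\times Y$ that sends $((x,r),y)$ to $(xr^{-1},ry)$. Both constructions extend bilinearly.

\begin{lem}\label{lem:frob}
For $X,Y\in\Afr(S,S)\pl$, we have $(X\times Y)_\Delta=(X\times1)_\Delta\circ Y$ if and only if, for all $P\le S$ and $\varphi,\psi\in\Inj(P,S)$,
\[ \Phi_\varphi(Y)\ne0\quad\Longrightarrow\quad\Phi_{\psi\varphi^{-1}}(X)=\Phi_\psi(X). \]
\end{lem}

\begin{proof}
Suppose first that $X$ and $Y$ are bifree bisets. For both actions in \eqref{eq:models}, a subgroup with a fixed point has the form $\{((\psi(a),\varphi(a)),a)\mid a\in P\}$ with $\varphi,\psi\in\Inj(P,S)$. Its fixed sets are $X^\psi\times Y^\varphi$ and $X^{\psi\varphi^{-1}}\times Y^\varphi$, respectively. By bilinearity and Lemma \ref{lem:marks}(a), the equation for general $X$ and $Y$ is therefore equivalent to the equations $\Phi_\psi(X)\Phi_\varphi(Y)=\Phi_{\psi\varphi^{-1}}(X)\Phi_\varphi(Y)$.
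\end{proof}

\section{From Frobenius reciprocity to saturation}\label{sec:main}

We first prove a congruence valid for every bifree element. Applied to an element satisfying Frobenius reciprocity, it produces a fusion system in \ref{sub:fusion} and the saturation axioms in \ref{sub:sat}.

\subsection{A fixed-point congruence}
Fix $X\in\Afr(S,S)\pl$, and define the \emph{weight} of a set $\Aa\subseteq\Inj(P,S)$ by
\[ \mu(\Aa)=\frac1{|S|}\sum_{\varphi\in\Aa}\Phi_\varphi(X). \]
For $P\trianglelefteq N\le S$, call $\Aa$ \emph{$N$-invariant} if $c_s\varphi c_n\in\Aa$ for all $\varphi\in\Aa$, $s\in S$ and $n\in N$. Denote the set of extensions to $N$ by
\[ \Aa^N=\{\psi\in\Inj(N,S)\mid \psi|_P\in\Aa\}. \]

\begin{lem}\label{lem:cong}
If $\Aa$ is $N$-invariant, then $\mu(\Aa)$ and $\mu(\Aa^N)$ lie in $\Zl$, and
\[ \mu(\Aa)\equiv\mu(\Aa^N)\pmod p. \]
\end{lem}

\begin{proof}
By linearity we may assume that $X$ is a bifree biset. Let $Y$ be the union of the sets $X^\varphi$ with $\varphi\in\Aa$, which are disjoint by left freeness. Since $sX^\varphi n=X^{c_s\varphi c_n}$, the set $Y$ is preserved by $S$ on the left and by $N$ on the right. Thus $S\backslash Y$ is a right $N$-set with $\mu(\Aa)$ elements.

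An orbit $Sx\subseteq X$ is fixed by $N$ exactly when there is a map $\psi\colon N\to S$ with $xn=\psi(n)x$ for all $n\in N$. By bifreeness, such a $\psi$ is unique and is a monomorphism, and $x\in Y$ if and only if $\psi|_P\in\Aa$. Hence $N$ has $\mu(\Aa^N)$ fixed points on $S\backslash Y$. The congruence follows because $N$ is a $p$-group.
\end{proof}

We record two special cases. First, put $u_P(X)=\mu(\Inj(P,S))$. For a biset this is the number of $P$-fixed points on $S\backslash X$. The lemma for the pair $1\trianglelefteq P$, applied to $X$ and to $X\op$, gives
\begin{equation}\label{eq:total}
u_P(X)\equiv\eps(X)\equiv u_P(X\op)\pmod p.
\end{equation}
Second, for $\varphi\in\Inj(P,S)$, the class $[\varphi]=\{c_s\varphi\mid s\in S\}$ is $N_\varphi$-invariant and has $|S:C_S(\varphi(P))|$ elements. Therefore
\begin{equation}\label{eq:class}
\mu([\varphi])=\frac{\Phi_\varphi(X)}{|C_S(\varphi(P))|}\in\Zl.
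\end{equation}

\subsection{The fusion system}\label{sub:fusion}
In this subsection and the next, assume that $\eps(X)$ is a unit and that $X$ satisfies Frobenius reciprocity. Write $m(\varphi)=\Phi_\varphi(X)$, and let $\Pp(P)$ be the set of $\varphi\in\Inj(P,S)$ with $m(\varphi)\neq0$. Let $\Pp$ be the collection of these sets. By Lemma \ref{lem:frob},
\begin{equation}\label{eq:F}
m(\psi\varphi^{-1})=m(\psi)\qquad\text{for }\varphi\in\Pp(P)\text{ and }\psi\in\Inj(P,S).
\end{equation}
Taking $\psi=\varphi$, we see that on $\Pp$ the value of $m$ depends only on the image:
\begin{equation}\label{eq:image}
m(\varphi)=m(\iota_{\varphi(P)})\qquad\text{for }\varphi\in\Pp(P).
\end{equation}

\begin{lem}\label{lem:groupoid}
The collection $\Pp$ contains all maps $c_s$ with $s\in S$, and is closed under inverses and composition.
\end{lem}

\begin{proof}
Let $P\le S$. Since $u_P(X\op)\ne0$, some member of $\Pp$ has image $P$. By \eqref{eq:image} we get $\iota_P\in\Pp$, and hence $c_s\iota_P\in\Pp$. If $\varphi,\psi\in\Pp(P)$, then $\psi\varphi^{-1}\in\Pp$ by \eqref{eq:F}. Taking $\psi=\iota_P$ gives closure under inverses, and closure under composition follows.
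\end{proof}

\begin{prop}\label{prop:res}
The collection $\Pp$ is closed under restriction, and so is a fusion system.
\end{prop}

\begin{proof}
Let $\varphi\in\Pp(Q)$ and $P\le Q$. Subgroups of a $p$-group are subnormal, so it suffices to treat the case $P\trianglelefteq Q$. Put $\varphi_0=\varphi|_P$ and
\[ \Aa=\Pp(P),\qquad \Bb=\{\chi\varphi_0^{-1}\mid\chi\in\Aa\}\subseteq\Inj(\varphi(P),S). \]
The set $\Aa$ is $Q$-invariant because $m$ is conjugation invariant. The set $\Bb$ is $\varphi(Q)$-invariant because $\varphi_0^{-1}c_{\varphi(n)}=c_n\varphi_0^{-1}$ for $n\in Q$. The map $\psi\mapsto\psi\varphi^{-1}$ is a bijection $\Aa^Q\to\Bb^{\varphi(Q)}$, and it preserves $m$ by \eqref{eq:F}. Lemma \ref{lem:cong} and \eqref{eq:total} now give
\[ \mu(\Bb)\equiv\mu(\Bb^{\varphi(Q)})=\mu(\Aa^Q)\equiv\mu(\Aa)=u_P(X)\not\equiv0\pmod p. \]
So $\Bb$ contains a member of $\Pp$. That is, there is a $\chi\in\Pp(P)$ with $\chi\varphi_0^{-1}\in\Pp$, and Lemma \ref{lem:groupoid} gives $\varphi_0\in\Pp$.
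\end{proof}

\subsection{The saturation axioms}\label{sub:sat}
We now write $\F$ for the fusion system $\Pp$.

\begin{prop}\label{prop:sat}
The fusion system $\F$ is saturated.
\end{prop}

\begin{proof}
Fix $P\le S$, and let $Q$ range over its $\F$-conjugates. The numbers $|\Hom_\F(Q,S)|$ and $|\Aut_\F(Q)|$ do not depend on $Q$. By \eqref{eq:image} and \eqref{eq:total},
\[ u_Q(X\op)=\frac{|\Hom_\F(Q,S)|\,m(\iota_Q)}{|S|} \]
is a unit. Hence the $p$-adic valuation of $m(\iota_Q)$ does not depend on $Q$ either. Put
\[ k(Q)=|\Aut_\F(Q):\Aut_S(Q)|,\qquad b(Q)=\frac{m(\iota_Q)}{|C_S(Q)|}, \]
so that $b(Q)\in\Zl$ by \eqref{eq:class}. There are $|S:N_S(Q)|\,|\Aut_\F(Q)|$ maps in $\Hom_\F(P,S)$ with image $S$-conjugate to $Q$, and $m$ takes the value $m(\iota_Q)$ on each. Summing over representatives $Q$ of the $S$-conjugacy classes, we get
\[ u_P(X)=\sum_Q\frac{|\Aut_\F(Q)|\,m(\iota_Q)}{|N_S(Q)|}=\sum_Qk(Q)\,b(Q). \]

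The sum is a unit and its terms lie in $\Zl$, so the terms of least valuation are units. These are the terms with $|N_S(Q)|$ maximal. Thus $k(Q)$ and $b(Q)$ are both units when $Q$ is fully normalized. In particular the least valuation of the numbers $b(Q)$ is zero, so $b(Q)$ is a unit exactly when $|C_S(Q)|$ is maximal. This proves Axiom I.

Let $\varphi\in\Hom_\F(P,S)$ have fully centralized image $Q$. By \eqref{eq:class} and \eqref{eq:image}, $\mu([\varphi])=b(Q)$ is a unit. Lemma \ref{lem:cong} shows that $[\varphi]^{N_\varphi}$ has nonzero weight, so it contains some $\psi\in\F$. Then $\psi|_P=c_s\varphi$ for some $s\in S$, and $c_s^{-1}\psi$ extends $\varphi$ to $N_\varphi$. This proves Axiom II.
\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{sub:B}
Suppose that $X$ satisfies Frobenius reciprocity. By Propositions \ref{prop:res} and \ref{prop:sat}, the monomorphisms with $\Phi_\varphi(X)\ne0$ form a saturated fusion system $\F$. By Lemma \ref{lem:char} and \eqref{eq:F}, $X$ is right characteristic for $\F$. If $\varphi\in\Inj(P,S)$ lies in the right stabilizer of $X$, then \eqref{eq:restrict} with $\psi=\varphi$ gives $\Phi_\varphi(X)=\Phi_{\iota_{\varphi(P)}}(X)\ne0$. So the right stabilizer is exactly $\F$.

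Conversely, suppose that $X$ is right characteristic for a fusion system $\E$, which we do not assume to be saturated. If $\Phi_\varphi(X)\ne0$, then $\varphi\in\E$ by Lemma \ref{lem:char}(a). Lemmas \ref{lem:char}(b) and \ref{lem:frob} then show that $X$ satisfies Frobenius reciprocity. With $\F$ as above, we have just seen that $\F\subseteq\E$. Also $\E$ lies in the right stabilizer of $X$, which is $\F$. Hence $\E=\F$. \qed

\section{Characteristic idempotents}\label{sec:idem}

It remains to construct a characteristic element for a saturated fusion system, and to normalize it to an idempotent.

\subsection{Proof of Theorem \ref{A}}

\begin{lem}\label{lem:uniform}
An $\F$-generated element $X$ is left and right $\F$-stable if and only if, for $\varphi\in\Hom_\F(P,S)$, the number $\Phi_\varphi(X)$ depends only on the $\F$-conjugacy class of $P$. In this case $X$ is symmetric.
\end{lem}

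\begin{proof}
By Lemma \ref{lem:char}(b), right stability gives $\Phi_\varphi(X)=\Phi_{\iota_{\varphi(P)}}(X)$, and left stability gives $\Phi_\varphi(X)=\Phi_{\iota_P}(X)$. Together they imply the stated condition. Conversely, the condition and Lemma \ref{lem:char} show that $X$ is right stable and that $\Phi_{\varphi^{-1}}(X)=\Phi_\varphi(X)$ for every monomorphism $\varphi$. So $X$ is symmetric, and hence also left stable.
\end{proof}

\begin{prop}[\cite{BLO}]\label{prop:exist}
A saturated fusion system $\F$ has a characteristic element.
\end{prop}

\begin{proof}
Begin with $\Omega=\sum_\alpha[S,\alpha]$, summed over representatives of the classes in $\Out_\F(S)=\Aut_\F(S)/\Aut_S(S)$. Its augmentation $|\Out_\F(S)|$ is a unit by Axiom I, and the condition of Lemma \ref{lem:uniform} holds for $P=S$. We arrange that condition for the other classes of subgroups, in decreasing order of size, by adding multiples of orbits $[P,\varphi]$ with $\varphi\in\F$ and $P<S$. This keeps $\Omega$ $\F$-generated and does not change $\eps(\Omega)$ modulo $p$.

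Let $R<S$ be fully normalized, and suppose that the condition holds for all subgroups of larger order. Let $\varphi\colon P\to Q$ be an isomorphism in $\F$ between $\F$-conjugates of $R$, and put $K=\Delta(\varphi)$ and $N=N_{S\times S}(K)$. Adding $[P,\varphi]$ to $\Omega$ increases $\Phi_\varphi(\Omega)$ by $|N:K|$, and has no effect on $\Phi_L(\Omega)$ if $|L|\ge|K|$ and $L$ is not conjugate to $K$. We can therefore make every such $\Phi_\varphi(\Omega)$ equal to $\Phi_{\iota_R}(\Omega)$, provided that
\begin{equation}\label{eq:divisible}
\Phi_\varphi(\Omega)\equiv\Phi_{\iota_R}(\Omega)\pmod{|N:K|}.
\end{equation}

By Axiom I and Sylow's theorem, there is an isomorphism $\beta\colon Q\to R$ in $\F$ with $\beta\Aut_S(Q)\beta^{-1}\le\Aut_S(R)$. Then $N_\beta=N_S(Q)$ and $N_{\beta\varphi}\ge N_\varphi$. As $R$ is fully centralized, Axiom II extends $\beta$ to $\bar\beta\in\Hom_\F(N_S(Q),S)$ and $\beta\varphi$ to $\gamma\in\Hom_\F(N_\varphi,S)$. Since $N\le N_S(Q)\times N_\varphi$, the map $\bar\beta\times\gamma$ restricts to a monomorphism $\theta\colon N\to S\times S$, and $\theta(K)=\Delta(\iota_R)$.

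Let $Z\in A(N)\pl$ be the restriction of $\Omega$ to $N$ minus its restriction along $\theta$, so that $\Phi_L(Z)=\Phi_L(\Omega)-\Phi_{\theta(L)}(\Omega)$. A subgroup $L\le N$ is the graph of a morphism in $\F$ if and only if $\theta(L)$ is, and in that case the two domains are $\F$-conjugate. Hence $\Phi_L(Z)=0$ whenever $|L|>|K|$. Lemma \ref{lem:marks}(b) now gives \eqref{eq:divisible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first claim is Proposition \ref{prop:exist}. We showed in \ref{sub:B} that a fusion system with a right characteristic element is saturated, and the left-handed case follows by taking opposites.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
For bifree bisets $X$ and $Y$, let $X*Y$ be the set $X\times(S\backslash Y)$, with $S$ acting through $X$ on the left and diagonally on the right. This extends to a bilinear operation on $\Afr(S,S)\pl$, and
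\begin{equation}\label{eq:star}
\Phi_\varphi(X*Y)=\Phi_\varphi(X)\,u_P(Y)\qquad\text{for }\varphi\in\Inj(P,S).
\end{equation}
The next lemma is close to Reeh's description \cite{Reeh} of the ring of characteristic elements by means of their orbit sets.

\begin{lem}\label{lem:product}
If $X$ and $Y$ are right characteristic for the same fusion system, then $X\circ Y=X*Y$. In particular, $X$ is idempotent if and only if $u_P(X)=1$ for all $P\le S$.
\end{lem}

\begin{proof}
Lemmas \ref{lem:char} and \ref{lem:frob} give $(X\times Y)_\Delta=(X\times1)_\Delta\circ Y$. Pass to orbits under the left action of $1\times S$. By \eqref{eq:models}, the two sides become $X*Y$ and $X\circ Y$. The last claim follows from \eqref{eq:star}, since $\Phi_{\iota_P}(X)\neq0$ by \ref{sub:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\F$ be saturated. By Lemma \ref{lem:uniform}, any characteristic element $\Omega$ for $\F$ satisfies
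\begin{equation}\label{eq:u}
u_P(\Omega)=\frac{|\Hom_\F(P,S)|}{|S|}\,\Phi_\varphi(\Omega)\qquad\text{for }\varphi\in\Hom_\F(P,S).
\end{equation}
By Lemma \ref{lem:product}, it is idempotent exactly when its fixed points are those stated in the theorem. This proves uniqueness.

For existence, take $\Omega$ from Proposition \ref{prop:exist}, and consider the endomorphism $T(X)=X*\Omega$ of the free module $\Afr(S,S)\pl$. Over $\mathbb{Q}$, the maps $\Phi_\varphi$, one for each conjugacy class of graphs, form a system of coordinates. By \eqref{eq:star}, $T$ is diagonal in these coordinates, with entries $u_P(\Omega)$. These are units by \eqref{eq:total}, so $\det T$ is a unit and $T$ is invertible over $\Zl$. Put $\omega_\F=T^{-1}(\Omega)$. Then $\Phi_\varphi(\omega_\F)=\Phi_\varphi(\Omega)/u_P(\Omega)$, which is $|S|/|\Hom_\F(P,S)|$ for $\varphi\in\F$ by \eqref{eq:u}, and zero otherwise. Taking $P=1$ gives $\eps(\omega_\F)=1$. By Lemmas \ref{lem:char}(a) and \ref{lem:uniform}, $\omega_\F$ is characteristic and symmetric, and by the previous paragraph it is idempotent.

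By Theorem \ref{B} and symmetry, $\omega_\F$ satisfies Frobenius reciprocity and has stabilizer $\F$. Conversely, let $\omega$ be a symmetric, bifree idempotent of augmentation $1$ that satisfies Frobenius reciprocity. By Theorem \ref{B} it is right characteristic for a saturated fusion system $\F$. By symmetry it is also left characteristic, so $\omega=\omega_\F$.
\end{proof}

\subsection{The symmetry condition}
Unlike a characteristic idempotent, an idempotent right characteristic element need not be unique.

\begin{example}\label{ex}
Let $p=2$, let $S$ be the Klein four group, and let $\F$ be the fusion system of the alternating group $A_4$ on $S$. Let $P_1,P_2,P_3$ be the subgroups of order $2$, and let $\varphi_{ij}\colon P_j\to P_i$ be the isomorphisms between them, all of which lie in $\F$. For $t\in\mathbb{Z}_{(2)}$, put
\[ X_t=\omega_\F+t\sum_{j=1}^3\bigl([P_j,\varphi_{1j}]-[P_j,\varphi_{2j}]\bigr). \]
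The orbit $[P_j,\varphi_{ij}]$ has $8$ points, all fixed by $\Delta(\varphi_{ij})$. So
\[ \Phi_{\varphi_{1j}}(X_t)=\tfrac43+8t,\qquad\Phi_{\varphi_{2j}}(X_t)=\tfrac43-8t,\qquad\Phi_{\varphi_{3j}}(X_t)=\tfrac43, \]
and all other fixed-point numbers of $X_t$ agree with those of $\omega_\F$. In particular $\eps(X_t)=1$. These numbers vanish outside $\F$, and on $\F$ they depend only on the image of the morphism. Hence $X_t$ is right characteristic for $\F$ by Lemma \ref{lem:char}, and it satisfies Frobenius reciprocity by Theorem \ref{B}. Moreover $u_P(X_t)=u_P(\omega_\F)=1$ for all $P$, so $X_t$ is idempotent by Lemma \ref{lem:product}.

There are thus infinitely many bifree idempotents of augmentation $1$ satisfying Frobenius reciprocity, but only finitely many fusion systems on $S$.
\end{example}

\begin{rmk}\label{rmk}
Let $X$ be any bifree idempotent of augmentation $1$ that satisfies Frobenius reciprocity. Let $\F$ be its right stabilizer, which is saturated by Theorem \ref{B}, and write $\omega=\omega_\F$. Lemma \ref{lem:product} and \eqref{eq:star} give $X\circ\omega=X$ and $\omega\circ X=\omega$. So $z=X-\omega$ satisfies $z\circ\omega=z$, $\omega\circ z=0$ and $z\circ z=0$. It follows that $1+z$ is invertible and
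\[ X=(1+z)\circ\omega_\F\circ(1+z)^{-1}. \]
\end{rmk}

\begin{thebibliography}{9}

\bibitem{BD}
R.~Boltje and S.~Danz, \emph{A ghost ring for the left-free double Burnside ring and an application to fusion systems}, Adv. Math. \textbf{229} (2012), 1688--1733.

\bibitem{BCGLO}
C.~Broto, N.~Castellana, J.~Grodal, R.~Levi and B.~Oliver, \emph{Extensions of $p$-local finite groups}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3791--3858.

\bibitem{BLO}
C.~Broto, R.~Levi and B.~Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. \textbf{16} (2003), 779--856.

\bibitem{Puig}
L.~Puig, \emph{Frobenius categories versus Brauer blocks}, Progress in Mathematics \textbf{274}, Birkh\"auser, 2009.

\bibitem{Rag}
K.~Ragnarsson, \emph{Classifying spectra of saturated fusion systems}, Algebr. Geom. Topol. \textbf{6} (2006), 195--252.

\bibitem{RS}
K.~Ragnarsson and R.~Stancu, \emph{Saturated fusion systems as idempotents in the double Burnside ring}, preprint arXiv:0911.0085 (2009); journal version, Geom. Topol. \textbf{17} (2013), 839--904.

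\bibitem{Reeh}
S.~P.~Reeh, \emph{Transfer and characteristic idempotents for saturated fusion systems}, Adv. Math. \textbf{289} (2016), 161--211; arXiv:1306.4162.

\end{thebibliography}

\end{document}
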